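\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[bookmarks=false]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\BC}{BC}
\newcommand{\U}{\mathrm U}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\co}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
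\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[A rank one proof of the Chen-Howard formulas]{A rank one proof of the Chen-Howard intersection formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Howard related intersections of special cycles on the moduli space of $\U(2)$-shtukas to higher derivatives of base-change $L$-functions. We reprove their theorem without the higher Siegel-Weil formula or the doubling method. The intersection numbers are computed directly on the moduli space of $\U(1)$-shtukas, and their generating series is a theta series times a derivative of an Eisenstein series on $\GL_2$.
\end{abstract}

\maketitle


\section{Introduction}


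Chen and Howard \cite{CH} fix a unimodular special cycle on the moduli space of $\U(2)$-shtukas, and show that its intersection numbers with the other special cycles are the Fourier coefficients of an automorphic form. Pairing this form with a cusp form produces a higher central derivative of an $L$-function. Their proof rests on the higher Siegel-Weil formula of Feng-Yun-Zhang in rank two, which they extend to some singular terms, and on the doubling method.

Our purpose is to show that the theorem is really a statement in rank one. The fixed cycle is a copy of the moduli space of $\U(1)$-shtukas, and along it the universal shtuka is the sum of a constant line and a moving line. The constant line contributes a theta series, and the moving line an Eisenstein series. The $L$-function then comes from a classical Rankin-Selberg integral.


\subsection{The special cycles}


Let $\nu\colon X'\to X$ be an \'etale double cover of smooth, projective, geometrically connected curves over $k=\mathbb F_q$, with $q$ odd. Write $\sigma$ for its involution and $F'/F$ for the extension of function fields. Fix an even integer $r\ge0$. The moduli stack $\Sht^r_{\U(n)}$ of \cite[\S 6]{FYZ1} is smooth and Deligne-Mumford, of dimension $rn$.

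By a \emph{pair} $(\cE,a)$ we mean a vector bundle $\cE$ on $X'$ together with a hermitian map $a\colon\cE\to\sigma^*\cE^\vee$, where $\cE^\vee=\underline{\Hom}(\cE,\omega_{X'})$. Pairs have rank one unless we say otherwise. In that case $a$ is a section of the line bundle $\omega_X\otimes\mathrm{Nm}(\cE)^{-1}$ on $X$, whose degree is
\[
d(\cE)=\delta-\deg\cE,\qquad\text{where }\delta=\deg\omega_X .
\]
A pair determines a stack $\cZ^r_\cE(a)$ over $\Sht^r_{\U(2)}$ and a cycle class $[\cZ^r_\cE(a)]$ of dimension $r$ on it. These are recalled in \S\ref{ss:local}.

Throughout the paper $(\cE_2,a_2)$ is a fixed pair in which \emph{$a_2$ is an isomorphism}. In particular $d(\cE_2)=0$.


\subsection{The intersection formulas}


Let $H_1$ be the quasi-split unitary group of rank $2$ over $F$, and let $\chi$ be an unramified Hecke character of $F'$ that is trivial on the ideles of $F$. As in \cite{CH}, an unramified automorphic form is a function on $H_1(F)\backslash H_1(\A)/K_1$. It is determined by its Fourier coefficients $f_{(\cE,a)}$, which are indexed by pairs (\S\ref{ss:fourier}).

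The modularity conjecture of \cite{FYZ2} asserts that the classes
\[
\chi(\cE)\,q^{-d(\cE)}\,[\cZ^r_\cE(a)]\in\Ch^r(\Sht^r_{\U(2)})_\C
\]
are the coefficients of such a form $Z^{r,\chi}$. The conjecture is proved in the preprint \cite{FYZ3}. We need it only to define the arithmetic theta lift
\[
\vartheta^{r,\chi}(f)=\int_{[H_1]}f(g)Z^{r,\chi}(g)\,dg
\]
of an unramified cusp form $f$. Abbreviate
\[
\partial^r=\frac1{(\log q)^r}\,\frac{d^r}{ds^r}\Big|_{s=0}.
\]
The following is \cite[Theorem 3.3.1]{CH}, which contains Theorems 1.2.2 and 1.3.3 of that paper.

\begin{theorem}[Chen-Howard]\label{thm:main}
With the notation above:
\begin{enumerate}
\item The stack $\cZ^r_{\cE_2}(a_2)$ is proper over $k$. Hence for every pair $(\cE,a)$ we may define
\[
I(\cE,a)=\chi(\cE)\,q^{-d(\cE)}\deg\big([\cZ^r_\cE(a)]\cdot[\cZ^r_{\cE_2}(a_2)]\big).
\]
\item If $\widetilde D$ is the normalized doubling kernel of \S\ref{ss:doubling}, then
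\[
I(\cE,a)=\chi(\cE_2)^{-1}\,\partial^r\widetilde D_{(\cE,a),(\cE_2,a_2)}(s,\chi).
\]
\item The numbers $I(\cE,a)$ are the Fourier coefficients of an unramified automorphic form $\mathscr D$ on $H_1$.
\item If $f$ is an unramified vector in an irreducible cuspidal automorphic representation $\pi$ of $H_1$, then
\[
\int_{[H_1]}f\mathscr D\,dg=\chi(\cE_2)\,f_{(\cE_2,-a_2)}\,
\partial^r\Big(q^{2s\delta}L\big(s+\tfrac12,\BC(\pi)\otimes\chi\big)\Big).
\]
Granting modularity, the left side is $\deg\big(\vartheta^{r,\chi}(f)\cdot[\cZ^r_{\cE_2}(a_2)]\big)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The factor $\chi(\cE_2)$ in (4) is absent from the arXiv version of \cite{CH}. It is lost between their (2.4.6) and (2.4.7), where, in the notation of \S\ref{ss:fourier},
\[
\chi(\det m(\alpha_2))=\chi(\alpha_2/\bar\alpha_2)=\chi(\cE_2)^2
\]
is recorded as $\chi(\cE_2)$. Once this is corrected, their argument also gives the formula above. The two versions agree when $\chi=1$, and the twisting in \S\ref{ss:proof} shows that this case forces the factor in general.
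\end{remark}


\subsection{The method and its sources}


We will show that $\mathscr D=\theta\cdot\partial^rE$ when $\chi=1$, where $\theta$ is the theta series of $(\cE_2,a_2)$ and $E$ is an Eisenstein series on $\GL_2$. From the theory of shtukas we take only the description of the special cycles attached to line bundles, stated as (Z1)--(Z3) in \S\ref{ss:local}. The other inputs are classical: the Weil representation, the Casselman-Shalika formula in rank one, basic facts on Prym varieties, intersection theory, and the Lefschetz formula.

Thus the proof of Theorem \ref{thm:main} does without the following ingredients of \cite{CH}: the higher Siegel-Weil formula of \cite{FYZ1}, with the Springer theory and local density formulas behind it; special cycles attached to bundles of rank two, and their linear invariance; the doubling integral and its unramified evaluation; and the intertwining operators and singular Fourier coefficients on $\U(2,2)$.

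Several of the steps have close antecedents. A kernel of the shape $\theta\cdot E$ goes back to Gross-Zagier \cite{GZ}, and our overall plan is the function field counterpart of the treatment of small CM cycles in \cite{BHY,BHKRY}. Intersections with CM cycles of shtukas are studied in \cite[Part 3]{FYZ2}. Chen and Howard themselves identify $\cZ^r_{\cE_2}(a_2)$ with $\Sht^r_{\U(1)}$. They also point out, in their Remark 2.4.4, that by \cite{Ike} their kernel is built from theta and Eisenstein series, as in \cite{PSR}, but their proof does not use this.

The two degree formulas of \S\ref{ss:degrees} are known. They are the case $n=1$ of \cite[Theorem 1.1]{FYZ1}, and \cite[Theorem 10.2]{FYZ2}. We give short proofs of both. The first is an elementary version of the diagonalization of Hecke correspondences in \cite{YZ}, and the second follows the method of \cite{FYZ4} and \cite[\S 7]{FHM}.

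Feng-Howard-Mkrtchyan \cite{FHM} have extended the Chen-Howard formula to all $a_2\neq0$, by proving the higher Siegel-Weil formula in corank one. We do not recover that extension.


\subsection{Notation}


The adeles of $F$ and $F'$ are $\A$ and $\A'$, with maximal compact subrings $\hO$ and $\hO'$. For $\alpha\in\A'^\times$ put $\bar\alpha=\sigma(\alpha)$ and $|\alpha|=|\alpha\bar\alpha|_F$. At a place $v$ of $F$ we write $\varpi_v$ for a uniformizer and $q_v$ for the size of the residue field. Let $\eta$ be the quadratic character of $F'/F$, viewed also as a character of divisors on $X$, and let $\zeta$ be the zeta function of $X$.

Let $\omega_F$ be the space of rational differentials on $X$. We write $\psi$ for the character of $\A\otimes_F\omega_F$ obtained by composing the sum of residues with a fixed nontrivial character of $k$.

Haar measures give volume $1$ to $F\backslash\A$, to $\hO'^\times$, and to $K_1$. Then $\hO$ has volume $q^{-\delta/2}$. Finally $[H_1]=H_1(F)\backslash H_1(\A)$.


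\section{Theta series and Eisenstein series}


In this section we construct the kernel $\theta\cdot E$ and find its Fourier coefficients. Proposition \ref{prop:RS} computes its integral against a cusp form. Proposition \ref{prop:doubling} compares it with the doubling kernel, and is needed only for part (2) of Theorem \ref{thm:main}.


\subsection{Unitary groups and Fourier coefficients}\label{ss:fourier}


Let $H_n$ be the unitary group of the skew-hermitian matrix $\sm{0}{I_n}{-I_n}{0}$, and put $K_n=H_n(\hO)$. The Siegel parabolic $P_n$ is generated by the elements
\[
n(b)=\begin{pmatrix}I_n&b\\&I_n\end{pmatrix},\qquad
m(\alpha)=\begin{pmatrix}\alpha&\\&{}^t\bar\alpha^{-1}\end{pmatrix},
\]
with $b$ hermitian and $\alpha$ invertible. An unramified automorphic form $f$ on $H_1$ has Fourier coefficients
\[
f_T(g)=\int_{F\backslash\A}f(n(b)g)\,\psi(-Tb)\,db\qquad(T\in\omega_F).
\]
After trivializing its generic fiber, a pair $(\cE,a)$ becomes a lattice $\alpha\hO'$ with a form $Tz\bar z'$, where $\alpha\in\A'^\times$ and $T\in\omega_F$. We have
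\[
|\alpha|=q^{\deg\cE},\qquad \dv(a)=\dv(T\alpha\bar\alpha),
\]
and we set $f_{(\cE,a)}=f_T(m(\alpha))$ and $\chi(\cE)=\chi(\alpha)$. The definitions for $H_n$ and pairs of rank $n$ are analogous \cite[\S 2.6]{FYZ1}.

Fix $(\alpha_2,T_2)$ representing $(\cE_2,a_2)$. Because $a_2$ is an isomorphism, the character $b\mapsto\psi(T_2\alpha_2\bar\alpha_2b)$ of $\A$ has conductor exactly $\hO$.

By Hilbert's Theorem 90, any $g\in H_n(\A)$ has $\det g=\beta/\bar\beta$ for an idele $\beta$, unique up to $\A^\times$. Setting $\tilde\chi(g)=\chi(\beta)$ defines a character of $H_n(\A)$. It is trivial on $H_n(F)$, on $K_n$, and on every $n(b)$, and $\tilde\chi(m(\alpha))=\chi(\det\alpha)$. Twisting by $\tilde\chi$ will reduce everything to the case $\chi=1$.


\subsection{The two factors of the kernel}


The factors $\theta$ and $E$ live on the group
\[
G=\{(g,\alpha)\in\GL_2\times\mathrm{Res}_{F'/F}\mathbb G_m:\det g=\alpha\bar\alpha\}.
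\]
The map $(g,\alpha)\mapsto\bar\alpha^{-1}g$ identifies $H_1$ with the quotient of $G$ by the central subgroup $\mathbb G_m=\{(y,y)\}$. It is therefore surjective on points over $F$, $\A$, and $\hO$. We regard $n(b)$ and $w=\sm{0}{-1}{1}{0}$ as elements of $\SL_2\subset G$, and lift $m(\alpha)$ to $(\diag(\alpha\bar\alpha,1),\alpha)$. Fourier coefficients on $G$ are then defined as on $H_1$.

Recall the Weil representation $\Omega$ of $G(\A)$ on Schwartz functions on $\A'$ attached to the form $T_2z\bar z$; see \cite{Wei} and \cite[\S1]{JL}. It satisfies
\[
\Omega(n(b)m(\alpha))\phi(z)=|\alpha|^{1/2}\,\psi(T_2z\bar zb)\,\phi(z\alpha).
\]
The central $\A^\times$ acts by $\eta$. At each place $w$ acts by a multiple of the Fourier transform for $\psi(T_2\tr(z\bar z'))$. The functional $\phi\mapsto\sum_{z\in F'}\phi(z)$ is $G(F)$-invariant.

From now on $\phi$ is the characteristic function of the self-dual lattice $\alpha_2\hO'$. It is fixed by $n(\co_v)$ and $m(\co_v'^\times)$, and is an eigenvector of $w$ at each place. Hence it is also fixed by $wn(\co_v)w^{-1}$, and these three groups generate $G(\co_v)$. Thus
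\[
\theta(g)=q^{-\delta/2}\sum_{z\in F'}\Omega(g)\phi(z)
\]
is a function on $G(F)\backslash G(\A)/G(\hO)$. The $z\in F'$ with $z\alpha\in\alpha_2\hO'$ are the maps $\cE\to\cE_2$, so
\begin{equation}\label{theta coefficients}
\theta_{(\cE,a)}=q^{-d(\cE)/2}\cdot\#\{u\in\Hom(\cE,\cE_2):u^*a_2=a\}.
\end{equation}

For $\epsilon\in\{1,\eta\}$ let $\varphi_{s,\epsilon}$ be the right $\GL_2(\hO)$-invariant function on $\GL_2(\A)$ with
\[
\varphi_{s,\epsilon}\sm{x}{*}{0}{y}=\epsilon(y)\,|x/y|_F^{s+1/2}.
\]
Pull it back to $G(\A)$, and define for $\mathrm{Re}(s)>1/2$
\[
E(g,s)=q^{s\delta}L(2s+1,\eta)\sum_{\gamma\in P_1(F)\backslash H_1(F)}\varphi_{s,\eta}(\gamma g).
\]
As coset representatives we take $1$ and the $wn(b)$ with $b\in F$.

\begin{lemma}\label{lem:whittaker}
If $(\alpha,T)$ represents $(\cE,a)$ and $d=d(\cE)$, then
\[
\int_\A\varphi_{s,\epsilon}(wn(b)m(\alpha))\psi(-Tb)\,db
=\frac{q^{-d/2-s\delta}}{L(2s+1,\epsilon)}\sum_{0\le D\le\dv(a)}\epsilon(D)\,q^{s(d-2\deg D)}.
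\]
When $a=0$ the sum is over all effective divisors on $X$.
\end{lemma}

\begin{proof}
Put $y=\alpha\bar\alpha$, so that $wn(b)\diag(y,1)=\diag(1,y)wn(b/y)$. Substitute $b\mapsto yb$, and pass to the measure giving $\hO$ volume $1$. This produces the factor $|y|_F^{1/2-s}q^{-\delta/2}=q^{-d/2-s\delta+sd}$, and leaves a product of local integrals.

Let $Y=\epsilon(v)q_v^{-2s-1}$. The function $b\mapsto\varphi_{s,\epsilon}(wn(b))$ on $F_v$ equals $1$ on $\co_v$ and $Y^j$ on $\varpi_v^{-j}\co_v^\times$ for $j>0$. In other words, it is
\[
(1-Y)\sum_{j\ge0}Y^j\,\mathbf 1_{\varpi_v^{-j}\co_v}.
\]
Its integral against $\psi(-Tyb)$ is $(1-Y)\sum_{0\le j\le\mathrm{ord}_v(a)}(q_vY)^j$. Now multiply over $v$.
\end{proof}

The lemma gives the contribution of the cosets $wn(b)$ to each coefficient of $E$. The identity coset adds to the constant term the quantity
\[
q^{s\delta}L(2s+1,\eta)\,q^{(\delta-d)(s+1/2)}=q^{-d/2-sd}L(-2s,\eta),
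\]
by the functional equation of $L(s,\eta)$. As $L(s,\eta)$ is a polynomial in $q^{-s}$ and the Fourier expansion at any point is finite, $E(g,s)$ is entire in $s$. Since $r$ is even,
\begin{equation}\label{E coefficients}
q^{d/2}\,\partial^rE_{(\cE,a)}=
\begin{cases}
\displaystyle\sum_{0\le D\le\dv(a)}\eta(D)(d-2\deg D)^r&\text{if }a\ne0,\\[3ex]
2\,\partial^r\big(q^{sd}L(2s,\eta)\big)&\text{if }a=0.
\end{cases}
\end{equation}

The functions $\theta$, $\varphi_{s,\eta}$, and $E$ all transform by $\eta$ under the central $\A^\times$. Hence $\theta E$ and $\Theta_s=\theta\varphi_{s,\eta}$ descend to $H_1(\A)$. They satisfy
\begin{gather}
\theta(g)E(g,s)=q^{s\delta}L(2s+1,\eta)\sum_{\gamma\in P_1(F)\backslash H_1(F)}\Theta_s(\gamma g),\label{poincare}\\
\Theta_s(n(b)m(\alpha))=q^{-\delta/2}|\alpha|^{s+1}\sum_{z\in F'}\phi(z\alpha)\,\psi(T_2z\bar zb).\label{seed}
\end{gather}


\subsection{The Rankin-Selberg integral}


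Let $f\in\pi$ be as in Theorem \ref{thm:main}. Each $\pi_v$ is the spherical constituent of the normalized induction of $m(\alpha)\mapsto\mu_v(\alpha)$, for some unramified character $\mu_v$ of $F_v'^\times$. The twisted base-change $L$-function is
\[
L(s,\BC(\pi)\otimes\chi)=\prod_vL(s,\mu_v\chi_v)\,L(s,(\mu_v\circ\sigma)^{-1}\chi_v).
\]
Since $\chi\circ\sigma=\chi^{-1}$, it is also equal to $L(s,\BC(\pi\otimes\tilde\chi))$.

\begin{proposition}\label{prop:RS}
We have
\[
\int_{[H_1]}f(g)\theta(g)E(g,s)\,dg=f_{(\cE_2,-a_2)}\cdot q^{2s\delta}L(s+\tfrac12,\BC(\pi)).
\]
\end{proposition}

\begin{proof}
The cusp form $f$ has compact support on $[H_1]$, so the left side is entire, and the integrals below converge absolutely for large $\mathrm{Re}(s)$. Unfold using \eqref{poincare}. In Iwasawa coordinates the measure is $q^{\delta/2}|\alpha|^{-1}db\,d^\times\alpha$, so \eqref{seed} gives
\begin{align*}
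\int_{P_1(F)\backslash H_1(\A)}f\Theta_s\,dg
&=\int_{F'^\times\backslash\A'^\times}\sum_{z\in F'}\phi(z\alpha)f_{-T_2z\bar z}(m(\alpha))\,|\alpha|^s\,d^\times\alpha\\
&=\int_{\A'^\times}\phi(\alpha)f_{-T_2}(m(\alpha))\,|\alpha|^s\,d^\times\alpha\\
&=q^{s\delta}\int_{\A'^\times\cap\hO'}W(m(\alpha))\,|\alpha|^s\,d^\times\alpha .
\end{align*}
Here $W(g)=f_{-T_2}(m(\alpha_2)g)$. For the second equality we used $f_0=0$, together with $f_{-T_2z\bar z}(m(\alpha))=f_{-T_2}(m(z\alpha))$ for $z\neq0$.

Now $W$ is a spherical Whittaker function for a character of conductor $\hO$, and $W(1)=f_{(\cE_2,-a_2)}$. By the Casselman-Shalika formula \cite{CS}, we have $W=W(1)\prod_vW_v$, where for integral $\alpha\in F_v'^\times$
\[
W_v(m(\alpha))=|\alpha|^{1/2}\,\frac{\beta\mu_v(\alpha)-\mu_v(\bar\alpha)^{-1}}{\beta-1},\qquad\beta=\mu_v(\varpi_v).
\]
The case $\beta=1$ is understood by continuity. The local integral at $v$ is therefore $(\beta Q_+^{-1}-Q_-^{-1})/(\beta-1)$, where $Q_\pm=L(s+\frac12,\mu_v^{\pm1})^{-1}$. With $x=q_v^{-s-1/2}$ we have
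\[
Q_+=1-cx+\eta(v)\beta x^2,\qquad \beta Q_-=\beta-cx+\eta(v)x^2 .
\]
Here $c=0$ if $v$ is inert, while if $v$ splits $c$ is the sum of the values of $\mu_v$ on uniformizers at the two places above $v$. Thus the local integral equals
\[
\frac{1-\eta(v)x^2}{Q_+Q_-}=\frac{L_v(s+\frac12,\BC(\pi))}{L_v(2s+1,\eta)}.
\]
Take the product over $v$, and restore the factor $q^{s\delta}L(2s+1,\eta)$ from \eqref{poincare}.
\end{proof}


\subsection{Comparison with the doubling kernel}\label{ss:doubling}


Let $\Phi_s$ be the right $K_2$-invariant function on $H_2(\A)$ whose value at $n(b)m(\alpha)$ is $|\det\alpha|^{s+1}$. The normalized Siegel Eisenstein series of \cite[\S2.3]{CH} is
\[
\widetilde E(h,s,\chi)=\tilde\chi(h)\cdot q^{2s\delta}L(2s+1,\eta)\zeta(2s+2)\sum_{\gamma\in P_2(F)\backslash H_2(F)}\Phi_s(\gamma h).
\]
Let $i\colon H_1\times H_1\to H_2$ be the embedding in which the first factor acts on coordinates $1,3$ and the second on coordinates $2,4$. The normalized doubling kernel is
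\[
\widetilde D(g_1,g_2,s,\chi)=\widetilde E(i(g_1,g_2),s,\chi).
\]
The subscripts in Theorem \ref{thm:main}(2) indicate its Fourier coefficients in $g_1$ and $g_2$.

\begin{proposition}\label{prop:doubling}
The $(\cE_2,a_2)$-coefficient of $\widetilde D(g,g_2,s,\chi)$ in the variable $g_2$ is $\chi(\cE_2)\tilde\chi(g)\,\theta(g)E(g,s)$.
\end{proposition}

\begin{proof}
We may assume that $\chi=1$ and $\mathrm{Re}(s)>1$. A coset $P_2(F)\gamma$ corresponds to the Lagrangian plane in $F'^4$ spanned by the last two rows of $\gamma$. If the second coordinate vanishes on this plane, then $i(1,n(b))$ fixes both rows, and the coset contributes nothing because $T_2\ne0$.

Otherwise the second coordinate vanishes on exactly one line in the plane. The coordinates $1,3$ of this line span an isotropic line in $F'^2$, which is to say a coset $\gamma_1\in P_1(F)\backslash H_1(F)$. After translation by $i(\gamma_1,1)^{-1}$, the plane is spanned by $(0,0,1,-\bar z)$ and $(z,1,0,b)$ for unique $z\in F'$ and $b\in F$. These cosets therefore have representatives
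\[
i(1,wn(b))\cdot m_z\cdot i(\gamma_1,1),\qquad m_z=m\sm{1}{0}{z}{1}.
\]
As $m_z$ commutes with $i(1,n(b))$, the sum over $b$ unfolds the Fourier integral. Apart from the normalizing factor, the coefficient we want is
\begin{equation}\label{J sum}
\sum_{\gamma_1}\sum_{z\in F'}J\big(m_z\,i(\gamma_1g,m(\alpha_2))\big),
\end{equation}
where
\[
J(h)=\int_\A\Phi_s\big(i(1,wn(b))h\big)\,\psi(-T_2b)\,db .
\]

The function $J$ is right $K_2$-invariant, and $J(n(B)h)=\psi(T_2B_{22})J(h)$. Indeed, if $B_{22}=0$ then $i(1,w)$ conjugates $n(B)$ to a unipotent element of $P_2(\A)$. It follows that
\[
J\big(m_z\,i(n(b)m(\alpha),m(\alpha_2))\big)=\psi(T_2z\bar zb)\,J(m(A)),
\qquad A=\begin{pmatrix}\alpha&0\\z\alpha&\alpha_2\end{pmatrix}.
\]
For $y\in\hO'$, right translation by $n\sm{0}{y}{\bar y}{0}\in K_2$ multiplies $J(m(A))$ by $\psi(T_2\tr(yz\alpha\bar\alpha_2))$. Hence $J(m(A))=0$ unless $z\alpha\in\alpha_2\hO'$. In that case $A\in\diag(\alpha,\alpha_2)\GL_2(\hO')$. Therefore
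\[
J(m(A))=\phi(z\alpha)|\alpha|^{s+1}J\big(i(1,m(\alpha_2))\big)
=\phi(z\alpha)|\alpha|^{s+1}\,\frac{q^{-(s+1/2)\delta}}{\zeta(2s+2)},
\]
where the last step is Lemma \ref{lem:whittaker} for $\varphi_{s+1/2,1}=\Phi_s(i(1,\cdot))$. By \eqref{seed}, the inner sum in \eqref{J sum} is $q^{-s\delta}\zeta(2s+2)^{-1}\Theta_s(\gamma_1g)$. The claim now follows from \eqref{poincare}.
\end{proof}


\section{Intersections of special cycles}


We first find local equations for the special cycles. In \S\ref{ss:degrees} we show that the degrees of the special cycles on $\Sht^r_{\U(1)}$ are the numbers \eqref{E coefficients}, and in \S\ref{ss:restriction} we express the intersection numbers on $\Sht^r_{\U(2)}$ in terms of these degrees. Theorem \ref{thm:main} is assembled in \S\ref{ss:proof}.


\subsection{Local equations}\label{ss:local}


For a $k$-scheme $S$, write ${}^\tau$ for pullback by $\mathrm{id}\times\Fr_S$ on $X'_S$. An $S$-point of $\Sht^r_{\U(n)}$ consists of
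\begin{itemize}
\item legs $x_1,\dots,x_r\in X'(S)$;
\item rank $n$ bundles $\cF_0,\dots,\cF_r$ on $X'_S$ with hermitian isomorphisms $\cF_i\cong\sigma^*\cF_i^\vee$, and an isometry $\cF_r\cong{}^\tau\cF_0$;
\item inclusions $\cF_{i-1}\supset\cF_i^\flat\subset\cF_i$, compatible with the forms, whose cokernels are line bundles on the graphs of $x_i$ and $\sigma x_i$ respectively.
\end{itemize}
The special cycle $\cZ$ of a pair $(\cE,a)$ classifies, in addition, maps $t_i\colon\cE_S\to\cF_i$ that are compatible with the modifications, satisfy $t_r={}^\tau t_0$, and induce the form $a$. Define line bundles on $\Sht^r_{\U(n)}$ by
\[
\cL_i=(\cF_i/\cF_i^\flat)\otimes(\sigma x_i)^*\cE^{-1}.
\]
We use the following facts about $\cZ$ and its class $[\cZ]\in\Ch_{r(n-1)}(\cZ)$.
\begin{itemize}
\item[(Z1)] The map $\cZ\to\Sht^r_{\U(n)}$ is finite. If $a\ne0$ then $\cZ$ has dimension at most $r(n-1)$ \cite[\S7, \S9]{FYZ1}.
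\item[(Z2)] If $a=0$, the locus $t_\bullet=0$ is an open and closed copy of $\Sht^r_{\U(n)}$, on which $[\cZ]$ is $\prod_ic_1(\cL_i)$ \cite[Definition 4.8]{FYZ2}.
\item[(Z3)] On any open substack of dimension $r(n-1)$, the class $[\cZ]$ is the ordinary fundamental class. This holds because it is a virtual fundamental class of that dimension \cite[Theorem 6.6]{FYZ2}.
\end{itemize}

The next lemma is the usual rigidity argument for shtukas. For $a\neq0$, the complete intersection property is also proved in \cite{FYZ2}.

\begin{lemma}\label{lem:equations}
\'Etale locally, $\cZ\to\Sht^r_{\U(n)}$ is a closed immersion defined by $r$ equations. Wherever $\dim\cZ\le r(n-1)$ these form a regular sequence, and the normal bundle has top Chern class $\prod_ic_1(\cL_i)$.
\end{lemma}

\begin{proof}
Let $S_0\subset S$ be a square-zero thickening. Suppose we are given a shtuka over $S$ and maps $t_\bullet$ over $S_0$. The Frobenius of $S$ factors through $S_0$, so $t_r={}^\tau t_0$ has a canonical extension to $S$, and any lift of $t_\bullet$ must use it. As $t_r$ determines the other $t_i$, lifts are unique. Hence the morphism is unramified, and so is \'etale locally a closed immersion.

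Given $t_i$, a compatible $t_{i-1}$ exists exactly when $t_i$ factors through $\cF_i^\flat$. This is the vanishing of a section of $\cL_i$. Starting from $t_r$ we thus obtain closed subschemes
\[
S=S^{(r)}\supset S^{(r-1)}\supset\dots\supset S^{(0)}\supset S_0,
\]
such that $S^{(i-1)}$ is the zero locus in $S^{(i)}$ of a section of $\cL_i$, and $t_\bullet$ lifts to $S^{(0)}$.

Now let $S_0$ be a chart of $\cZ$, with ideal $\mathcal I$ in a chart of $\Sht^r_{\U(n)}$, and let $S$ be defined by $\mathcal I^2$. Then $S^{(0)}=S_0$, because $t_\bullet$ lifts to $S^{(0)}$. The ideals of the $S^{(i)}$ filter $\mathcal I/\mathcal I^2$, with graded pieces that are quotients of the $\cL_i^{-1}$. This filtration is canonical, so it descends to $\cZ$. By Nakayama's lemma $\mathcal I$ is locally generated by $r$ elements.

If $\dim\cZ\le r(n-1)$, these elements form a regular sequence, as the ambient stack is smooth of dimension $rn$. Then $\mathcal I/\mathcal I^2$ is locally free of rank $r$, and so its graded pieces are the $\cL_i^{-1}$ themselves.
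\end{proof}


\subsection{Degrees in rank one}\label{ss:degrees}


Write $\cY_\cE(a)$ for the special cycle on $\Sht^r_{\U(1)}$, and put $d=d(\cE)$.

Let $B$ be the stack of line bundles $\cF$ on $X'$ with a hermitian isomorphism $\cF\cong\sigma^*\cF^\vee$. It is a $\mu_2$-gerbe over $\mathrm{Nm}^{-1}(\omega_X)\subset\mathrm{Pic}^\delta_{X'}$. By \cite{Mum} the latter has two geometric components, both translates of the Prym variety, and they are distinguished by the parity of $h^0(\cF)$. In particular $B$ is smooth and proper, and Frobenius preserves each component.

A chain of rank one modifications is determined by its legs and its last term. Thus $\Sht^r_{\U(1)}$ is the fiber product of
\begin{equation}\label{correspondence}
(\cF_0,\cF_r)\colon(X')^r\times B\to B\times B
\end{equation}
with the graph of Frobenius, and so it is proper over $k$.

If $a\ne0$ then $\cY_\cE(a)$ is finite and $[\cY_\cE(a)]$ is its fundamental class, by (Z1) and (Z3). A nonzero map of line bundles induces a nonzero form, so (Z2) gives
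\begin{equation}\label{Y0}
\cY_\cE(0)=\Sht^r_{\U(1)},\qquad[\cY_\cE(0)]=\prod_ic_1(\cL_i).
\end{equation}

\begin{proposition}\label{prop:nonconstant}
If $a\ne0$, then
\[
\deg\,[\cY_\cE(a)]=\sum_{0\le D\le\dv(a)}\eta(D)(d-2\deg D)^r.
\]
\end{proposition}

\begin{proof}
Let $M=\Sym^dX'$. Let $C\subset M\times(X')^r$ classify those $(D_0,x_1,\dots,x_r)$ for which all the divisors $D_i=D_{i-1}-x_i+\sigma x_i$ are effective. This is a tower of $r$ universal divisors over $M$. Hence it is finite flat over $M$, and Cohen-Macaulay of dimension $d$.

Sending $t_i$ to its divisor $D_i$, so that $\cF_i=\cE(D_i)$, identifies $\cY_\cE(a)$ with the locus in $C$ where
\[
D_r={}^\tau D_0,\qquad\nu_*D_0=\dv(a).
\]
The first equation forces $\nu_*D_0$ to lie in the finite \'etale scheme $(\Sym^dX)(k)$, so the second merely selects an open and closed part of its solutions. As $C$ is Cohen-Macaulay, $\deg\,[\cY_\cE(a)]$ is the part lying over $\dv(a)$ of the intersection number of $(D_0,D_r)_*[C]$ with the graph $\Gamma_{\Fr}\subset M\times M$.

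We compute this number after ordering the points. Let $p\colon(X')^d\to M$ be the quotient map, and let $\sigma_j$ be $\sigma$ acting on the $j$-th factor. For $\mathbf j\in\{1,\dots,d\}^r$ put $\sigma_{\mathbf j}=\sigma_{j_1}\cdots\sigma_{j_r}$. There are equalities of cycles
\[
d!\,(D_0,D_r)_*[C]=\sum_{\mathbf j}(p\times p)_*[\Gamma_{\sigma_{\mathbf j}}],\qquad
(p\times p)^*[\Gamma_{\Fr}]=\sum_{\rho\in S_d}[\Gamma_{\rho\Fr}].
\]
By flatness it suffices to check them where $\nu_*D_0$ is multiplicity free, and there they are clear. The graphs of $\sigma_{\mathbf j}$ and $\rho\Fr$ meet transversally, since Frobenius has zero differential. By the projection formula, $d!\deg\,[\cY_\cE(a)]$ is the number of triples $(\mathbf j,\rho,y)$ with
\[
y\in X'(\bar k)^d,\qquad\sigma_{\mathbf j}y=\rho\Fr(y),\qquad\textstyle\sum_j\nu(y_j)=\dv(a).
\]

Fix $\rho$ and $z=\nu(y)\in X(\bar k)^d$; necessarily $\rho\Fr(z)=z$. Each of the $2^d$ lifts $y$ of $z$ satisfies $\rho\Fr(y)=g_yy$ for a unique $g_y\in\langle\sigma_1,\dots,\sigma_d\rangle$. For $I\subset\{1,\dots,d\}$, let $\epsilon_I$ be the character of this group that is $-1$ on $\sigma_j$ exactly when $j\in I$. Then $\sum_{\mathbf j}\epsilon_I(\sigma_{\mathbf j})=(d-2|I|)^r$. By orthogonality, the number of $(\mathbf j,y)$ with $\sigma_{\mathbf j}=g_y$ is
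\[
\sum_I(d-2|I|)^r\cdot2^{-d}\sum_y\epsilon_I(g_y).
\]
Replacing $y$ by $\sigma_jy$ multiplies $g_y$ by $\sigma_j\sigma_{\rho(j)}$, so the inner sum vanishes unless $\rho(I)=I$. If $\rho(I)=I$, then $z_I=\sum_{j\in I}z_j$ is a $k$-rational divisor, and $\epsilon_I(g_y)=\eta(z_I)$. To see this we may assume that $I$ is a single cycle of $\rho$. Both sides are then $+1$ or $-1$ according as $\Fr^{|I|}$ fixes or exchanges the two points above $z_j$, for $j\in I$. We have shown that
\[
d!\deg\,[\cY_\cE(a)]=\sum_{(\rho,z)}\ \sum_{\rho(I)=I}\eta(z_I)(d-2|I|)^r .
\]

The orderings $z$ of a $k$-rational effective divisor of degree $e$ form a single Frobenius-stable $S_e$-orbit. Hence there are exactly $e!$ choices of $(\rho,z)$ with $\rho\in S_e$ and $\rho\Fr(z)=z$. Apply this to $D$ and to $\dv(a)-D$. We find that each $0\le D\le\dv(a)$, of degree $e$ say, occurs as $z_I$ exactly $\binom de\,e!\,(d-e)!=d!$ times.
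\end{proof}

\begin{proposition}\label{prop:constant}
We have $\deg\,[\cY_\cE(0)]=2\,\partial^r\big(q^{sd}L(2s,\eta)\big)$.
\end{proposition}

\begin{proof}
We use $\ell$-adic cohomology over $\bar k$, and suppress Tate twists. Let $V\subset H^1(X')$ be the $(-1)$-eigenspace of $\sigma$, so that
\[
L(s,\eta)=\det(1-q^{-s}\Fr^*\mid V).
\]
Let $\cU$ be the universal line bundle on $X'\times B$, tensored with $\cE^{-1}$. Define $h\colon X'\times B\to B$ by $h(y,\cF)=\cF(\sigma y-y)$. Then $\cF_{i-1}=h(\sigma x_i,\cF_i)$, and $\cL_i$ is the pullback of $\cU$ by $(\sigma x_i,\cF_i)$. Consequently the correspondence \eqref{correspondence}, weighted by $\prod_ic_1(\cL_i)$, acts on $H^*(B)$ as the $r$-th power of
\[
\Lambda(\beta)=\mathrm{pr}_{B*}\big(c_1(\cU)\cup h^*\beta\big).
\]
This correspondence is transversal to the graph of Frobenius. By \eqref{Y0} and the Lefschetz formula on the smooth proper Deligne-Mumford stack $B$,
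\begin{equation}\label{lefschetz}
\deg\,[\cY_\cE(0)]=\sum_i(-1)^i\tr\big(\Fr^*\circ\Lambda^r\mid H^i(B)\big).
\end{equation}

Let $\xi\in H^2(X')$ be the class of a point. Since $\cU\otimes\sigma^*\cU$ is pulled back from $X'$, the K\"unneth component of $c_1(\cU)$ in $H^2(B)$ vanishes. Thus
\[
c_1(\cU)=d\,\xi+\kappa,\qquad\kappa\in H^1(X')\otimes H^1(B).
\]
For $v\in V$ define $\hat v\in H^1(B)$ by $\kappa\cup v=\xi\cup\hat v$. On the Picard variety this recipe gives the standard isomorphism $H^1(X')\cong H^1(\mathrm{Pic}^\delta_{X'})$. It therefore identifies $V$, Frobenius-equivariantly, with $H^1$ of each component of $B$. So
\[
H^i(B)=H^0(B)\otimes\textstyle\bigwedge^iV,
\]
and Frobenius acts trivially on the two-dimensional space $H^0(B)$.

On $X'\times X'\times B$ we have $(\mathrm{id}\times h)^*\cU=\mathrm{pr}_{13}^*\cU\otimes\co(\Gamma_\sigma-\Gamma_{\mathrm{id}})$. Hence $h^*\hat v=\hat v+\sigma^*v-v=\hat v-2v$. For $e\in H^0(B)$ it follows that
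\begin{align*}
\Lambda(e\,\hat v_1\cdots\hat v_i)
&=h^*e\cdot\mathrm{pr}_{B*}\Big((d\,\xi+\kappa)\prod_{j=1}^i(\hat v_j-2v_j)\Big)\\
&=(d-2i)\,h^*e\cdot\hat v_1\cdots\hat v_i .
\end{align*}
On $H^0(B)$ the operator $h^*$ is induced by a permutation of the two components. As $r$ is even, $\Lambda^r$ is the scalar $(d-2i)^r$ on $H^i(B)$. Thus \eqref{lefschetz} equals
\[
2\sum_i(-1)^i(d-2i)^r\tr\big(\Fr^*\mid\textstyle\bigwedge^iV\big)=2\,\partial^r\big(q^{sd}L(2s,\eta)\big).\qedhere
\]
\end{proof}

Comparing the two propositions with \eqref{E coefficients}, we obtain for every pair
\begin{equation}\label{rank one}
\deg\,[\cY_\cE(a)]=q^{d(\cE)/2}\,\partial^rE_{(\cE,a)}.
\end{equation}


\subsection{Restriction to the unimodular cycle}\label{ss:restriction}


\begin{proposition}\label{prop:restriction}
There is an isomorphism $\cZ^r_{\cE_2}(a_2)\cong\Sht^r_{\U(1)}$, and for every pair $(\cE,a)$
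\[
\deg\big([\cZ^r_\cE(a)]\cdot[\cZ^r_{\cE_2}(a_2)]\big)=\sum_{u\in\Hom(\cE,\cE_2)}\deg\,[\cY_\cE(a-u^*a_2)].
\]
\end{proposition}

\begin{proof}
Since $a_2$ is an isomorphism, a map $\cE_{2,S}\to\cF_i$ inducing $a_2$ is split by its adjoint. A point of $\cZ^r_{\cE_2}(a_2)$ is therefore the same as an orthogonal sum $\cF_\bullet=\cE_{2,S}\oplus\cG_\bullet$, with $\cG_\bullet$ a $\U(1)$-shtuka. This is the isomorphism, as in \cite[Lemma 3.2.4]{CH}. By (Z3) it identifies $[\cZ^r_{\cE_2}(a_2)]$ with the fundamental class. Note that the bundles $\cL_i$ on $\Sht^r_{\U(2)}$ pull back to those on $\Sht^r_{\U(1)}$.

Put $\cZ=\cZ^r_\cE(a)$. A compatible family of maps $\cE_S\to\cE_{2,S}\oplus\cG_i$ has two components. The first is independent of $i$ and fixed by ${}^\tau$, so it is a locally constant $u\in\Hom(\cE,\cE_2)$. The second then induces the form $a-u^*a_2$. Hence
\[
\cZ\times_{\Sht^r_{\U(2)}}\Sht^r_{\U(1)}=\bigsqcup_u\cY_u,\qquad\cY_u=\cY_\cE(a-u^*a_2).
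\]
The intersection product is a $0$-cycle class on this fiber product. We claim that its component on $\cY_u$ is $[\cY_u]$. If $a=0$ and $u=0$, this follows from (Z2) and \eqref{Y0}.

In all other cases $\cZ$ has dimension at most $r$ near the image of $\cY_u$. For $a\ne0$ this is (Z1). For $a=0$ and $u\ne0$, it holds because $\cY_u$ is finite and is locally cut out of $\cZ$ by $r$ equations. By Lemma \ref{lem:equations} and (Z3), near this image the map $j\colon\cZ\to\Sht^r_{\U(2)}$ is a regular local immersion of codimension $r$, and $[\cZ]$ is the fundamental class. The component we want is therefore that of the Gysin pullback $j^![\Sht^r_{\U(1)}]$; see \cite[Chapters 6--8]{Ful}, and \cite{Vis} for stacks. There are two possibilities.
\begin{itemize}
\item If $a\ne u^*a_2$, then $\cY_u$ is finite. The $r$ equations of $\cZ$ remain a regular sequence on the smooth stack $\Sht^r_{\U(1)}$, so the component is the fundamental class of $\cY_u$.
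\item If $a=u^*a_2$, then $\cY_u$ is all of $\Sht^r_{\U(1)}$. By the excess intersection formula, the component is the top Chern class of the normal bundle of $j$. This is $\prod_ic_1(\cL_i)=[\cY_u]$, by Lemma \ref{lem:equations} and \eqref{Y0}.\qedhere
\end{itemize}
\end{proof}


\subsection{Proof of the intersection formulas}\label{ss:proof}


\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) holds because $\cZ^r_{\cE_2}(a_2)\cong\Sht^r_{\U(1)}$, which is proper by \S\ref{ss:degrees}.

Define an unramified automorphic form on $H_1$ by
\[
\mathscr D(g)=\tilde\chi(g)\,\theta(g)\,\partial^rE(g,s).
\]
Multiplying Fourier expansions, and using \eqref{theta coefficients} and \eqref{rank one}, we find
\[
\mathscr D_{(\cE,a)}=\chi(\cE)\,q^{-d(\cE)}\sum_{u\in\Hom(\cE,\cE_2)}\deg\,[\cY_\cE(a-u^*a_2)].
\]
This equals $I(\cE,a)$ by Proposition \ref{prop:restriction}, which proves (3). Part (2) then follows from Proposition \ref{prop:doubling}.

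For (4), apply Proposition \ref{prop:RS} to $\tilde\chi f\in\pi\otimes\tilde\chi$, whose $(\cE_2,-a_2)$-coefficient is $\chi(\cE_2)f_{(\cE_2,-a_2)}$. The integral over $[H_1]$ is a finite sum, so we may apply $\partial^r$ under it. This gives the stated formula. Finally, if $Z^{r,\chi}$ exists then
\[
\deg\big(Z^{r,\chi}(g)\cdot[\cZ^r_{\cE_2}(a_2)]\big)=\mathscr D(g),
\]
since by (3) the two sides have the same Fourier coefficients. Integrating against $f$ proves the last assertion.
\end{proof}

The singular case of the Siegel-Weil formula \cite[Theorem 3.2.6]{CH}, from which Chen and Howard deduce Theorem \ref{thm:main}, can now be read off from it. This is the only place where we use the rank two results of Feng-Yun-Zhang.

\begin{corollary}
Let $(\cE',a')$ be a pair of rank two with $\cE'=\cE\oplus\cE_2$, such that $a'$ restricts to $a_2$ on $\cE_2$. Then $\cZ^r_{\cE'}(a')$ is proper over $k$, and
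\[
\deg\,[\cZ^r_{\cE'}(a')]=\frac{q^{d(\cE)}}{\chi(\det\cE')}\,\partial^r\widetilde E_{(\cE',a')}(s,\chi).
\]
\end{corollary}

\begin{proof}
The stack is finite over $\cZ^r_{\cE_2}(a_2)$, hence proper. For injective $a'$ the formula is \cite[Theorem 1.1]{FYZ1}, in the normalization of \cite[\S9.5]{FYZ2}. Otherwise, replace $\cE$ by the orthogonal complement of $\cE_2$, so that $a'=0\oplus a_2$.

By \cite[Theorem 7.1]{FYZ2}, the product $[\cZ^r_\cE(0)]\cdot[\cZ^r_{\cE_2}(a_2)]$ is the sum of the classes $[\cZ^r_{\cE'}(a'')]$ over all $a''$ with diagonal entries $0$ and $a_2$. Theorem \ref{thm:main}(2) with $a=0$ therefore says that the formula holds after summing over these $a''$. All of them except $0\oplus a_2$ are injective, so it holds for that term as well.
\end{proof}


\end{document}
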